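\documentclass{amsart}
\usepackage{amssymb,amsmath,booktabs}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\div{\operatorname{div}}
\def\vol{\operatorname{vol}}
\def\ord{\operatorname{ord}}
\def\cone{\operatorname{cone}}
\def\Cl{\operatorname{Cl}}
\def\bangle#1{\langle #1 \rangle}

\begin{document}

\title{On Cox rings of blown up weighted projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the blow up of a weighted projective plane $\PP(a,b,c)$ at a general point, keeping $a$ and the residue class $k$ of $c/b$ modulo $a$ fixed. We show that all these surfaces have a finitely generated Cox ring if and only if $k \equiv \pm 1$, or $a = n^2-1$ and $k \equiv n$. This determines the cyclic quotient singularities whose presence on a toric surface of Picard number one forces the blow up to be a Mori dream space.
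\end{abstract}

\maketitle

\section{Introduction}

For pairwise coprime positive integers $a,b,c$, let $X = X(a,b,c)$ be the blow up of the complex weighted projective plane $\PP(a,b,c)$ at a point of its torus. The Cox ring
$$
\mathcal{R}(X) \ := \ \bigoplus_{[D] \in \Cl(X)} \Gamma(X,\mathcal{O}_X(D))
$$
is the extended symbolic Rees algebra of the monomial curve $(t^a,t^b,t^c)$, see~\cite{Cu}. It is finitely generated if one of the weights is $1$, $2$, $3$, $4$ or $6$, see~\cite{Hu}, \cite{Cu} and~\cite{Sr}. The first triples for which finite generation fails were found in~\cite{GNW}. For further ones, see~\cite{GK}, \cite{KN}, \cite{GGK1}, \cite{GGK2}, \cite{IK} and~\cite{Ku}.

A basic problem is to what extent a single singular point controls finite generation. If $c \equiv kb$ holds modulo $a$, then $\PP(a,b,c)$ has a cyclic quotient singularity of type $\frac{1}{a}(1,k)$, and the ratio $c/b$ remains as a parameter. For $k \equiv 1$, the monomial curve is a complete intersection and the Cox ring is finitely generated. Finite generation holds as well for $k \equiv -1$; these surfaces lie on the lines of integral slope treated by Gonz\'alez-Anaya, Gonz\'alez and Karu in~\cite{GGK3}. The two cases account for the five weights listed above. Our main result determines all singularities with this property, see Theorem~\ref{main}.

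\begin{introthm}
Let $a \ge 2$ and let $k$ be prime to $a$. Then the following statements are equivalent.
\begin{enumerate}
\item The Cox ring of $X(a,b,c)$ is finitely generated for all pairwise coprime $a,b,c$ with $c \equiv kb \bmod a$.
\item For every projective toric surface of Picard number one having a singularity of type $\frac{1}{a}(1,k)$, the blow up at a general point has a finitely generated Cox ring.
\item We have $k \equiv \pm 1 \bmod a$, or there is an $n \ge 3$ with $a = n^2-1$ and $k \equiv n \bmod a$.
\end{enumerate}
\end{introthm}

In terms of the minimal resolution, the last condition says that the exceptional divisor is a single curve, a chain of $(-2)$-curves, or a pair of curves of equal self-intersection. Its sufficiency follows quickly from known curves, see Section~\ref{sec:good}. The work lies in the converse, where we obtain more than single examples.

\begin{introthm}
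Suppose that $a \ne 5$ and that $(a,k)$ does not satisfy~(iii). Then there is a nonempty open interval $I \subseteq \RR_{>0}$ such that $\mathcal{R}(X(a,b,c))$ is not finitely generated whenever $c \equiv kb \bmod a$ and $c/b \in I$.
\end{introthm}

In Section~\ref{sec:one}, we compare the Hirzebruch--Jung continued fraction of $a/k$ with a criterion of Gonz\'alez and Karu~\cite{GK}, which concerns negative curves defined by binomials. This settles all types except
$$
\tfrac{1}{5}(1,3), \qquad \tfrac{1}{8}(1,5), \qquad \tfrac{1}{9}(1,4), \qquad \tfrac{1}{12}(1,7).
$$
For the first of them, we rely on Kurano's example $X(5,103,169)$, see~\cite{Ku}; this is why the second theorem excludes $a=5$.

The remaining three types need other obstructions. In Section~\ref{sec:four}, we treat the orders $9$ and $12$ by means of negative curves that pass twice through a singular point. Comparing the two branches gives an archimedean obstruction in one case and a $2$-adic one in the other. In Section~\ref{sec:two}, we treat the order $8$. There we show that finite generation would produce a regular function near the negative curve whose divisor is numerically impossible. The curves we use were found in~\cite{KM}, \cite{GGK2} and~\cite{GGK3}. As a by-product, we see that $X(8,63,179)$ has no finitely generated Cox ring; the existence of such a triple with smallest weight $8$ is left open in~\cite{Ku}.

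\section{Finite generation of the Cox ring}
\label{sec:fingen}

In this section, we fix the notation and provide the criteria used later. We work over $\CC$. For $X(a,b,c)$, this covers all fields of characteristic zero, because symbolic powers of the monomial curve commute with field extension.

Given a complete fan $\Sigma$ in $\ZZ^2$, let $X(\Sigma)$ be the blow up of its toric surface at the point $(1,1)$ of the torus, and let $E$ be the exceptional curve. We write $D_w$ for the toric divisor of the ray through $w$. For a Laurent polynomial $f \ne 0$ in $x,y$, denote by $m(f)$ its multiplicity at $(1,1)$, by $w(f)$ the minimum of $\bangle{w,\cdot}$ on its exponents, and by $C_f \subseteq X(\Sigma)$ the proper transform of the closure of its zero divisor in the torus. With $w$ running through the primitive generators of $\Sigma$, we have
\begin{equation}
\label{eq:div}
\div(f) \ = \ C_f + m(f)E + \sum_w w(f)D_w .
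\end{equation}
The divisor $C_f$ avoids the fixed point of a cone $\cone(w,w') \in \Sigma$ if and only if some exponent of $f$ minimizes both $w$ and $w'$. It avoids the open orbit of $D_w$ if and only if just one exponent minimizes $w$.

Let $\Delta_f$ be the polygon given by the inequalities $\bangle{w,\cdot} \ge w(f)$, and let $\vol(\Delta_f)$ be twice its area. Then $C_f \cdot D_w$ is the lattice length of the face of $\Delta_f$ belonging to $w$, and
$$
C_f^2 \ = \ \vol(\Delta_f) - m(f)^2 .
$$
We refer to~\cite{CLS} for the toric background.

\begin{construction}
\label{constr}
Let $0 < k < a$ be coprime. For $\theta \in \QQ_{>0}$, consider the fan in the lattice $\ZZ^2 + \ZZ \cdot \frac{1}{a}(1,k)$ with rays through $(1,0)$, $(0,1)$ and $-(1,\theta)$. We denote the associated blown up toric surface by $X_{a,k}(\theta)$. These are precisely the blow ups at a general point of the projective toric surfaces of Picard number one with a singularity of type $\frac{1}{a}(1,k)$.

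If $a,b,c$ are pairwise coprime with $c \equiv kb \bmod a$, then $(1,0)$, $(0,1)$ and $-\frac{1}{a}(b,c)$ generate the lattice, and we obtain $X_{a,k}(c/b) = X(a,b,c)$. Taking large primes for $b$, one sees that every nonempty open interval in $\RR_{>0}$ contains infinitely many such ratios $c/b$.
\end{construction}

A cone spanned by primitive vectors $w,w' \in \ZZ^2$ is of type $\frac{1}{a}(1,k)$ if $\det(w,w') = \pm a$ and $w + kw' \in a\ZZ^2$ hold. Exchanging the two rays replaces $k$ with its inverse modulo $a$. We call the type {\em bad\/} if there is a nonempty open interval $I \subseteq \RR_{>0}$ such that no $X_{a,k}(\theta)$ with $\theta \in I \cap \QQ$ has a finitely generated Cox ring.

The following is a form of the criterion of Huneke~\cite{Hu} and Cutkosky~\cite{Cu}.

\begin{proposition}
\label{crit}
Let $\Sigma$ have three rays, set $X := X(\Sigma)$, and let $f$ be a Laurent polynomial with $m(f) > 0$.
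\begin{enumerate}
\item If there is a Laurent polynomial $g$, prime to $f$, with $m(g) > 0$ and $C_f \cdot C_g \le 0$, then $\mathcal{R}(X)$ is finitely generated.
\item Suppose that $f$ is irreducible with $\vol(\Delta_f) < m(f)^2$ and that $\mathcal{R}(X)$ is finitely generated. Then there are $\lambda \in \ZZ_{>0}$ and a Laurent polynomial $g$ with Newton polygon $\lambda\Delta_f$ such that
$$
C_f \cap C_g \ = \ \emptyset, \qquad m(g) \ = \ \lambda \vol(\Delta_f)/m(f).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
By~\cite[Cor.~2.6]{AHL}, a $\QQ$-factorial projective surface with finitely generated class group has a finitely generated Cox ring if and only if its effective cone is polyhedral and every nef class is semiample. Let $H$ be the pullback to $X$ of the ample toric divisor with polygon $\Delta_f$.

We prove~(i). The divisors $C_f$ and $C_g$ have no common component, and thus they are disjoint. Since $X$ has Picard number two, we may assume $C_f^2 \le 0 \le C_g^2$. Each component of $C_g$ is orthogonal to $C_f$, and hence its class is a positive multiple of that of $C_g$. So $C_g$ is nef. It follows that the effective cone is spanned by $C_f$ and $E$, and the nef cone by $C_g$ and $H$. Moreover, the class of $C_g$ is a non-negative combination of $C_f$ and $H$. Thus the stable base locus of $C_g$ lies in $C_f \cap C_g = \emptyset$.

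We turn to~(ii). Set $\varepsilon := \vol(\Delta_f)/m(f)^2$ and
$$
D \ := \ H - \varepsilon\, m(f) E \ \sim_\QQ \ \varepsilon C_f + (1-\varepsilon)H.
$$
Because of $D \cdot C_f = 0$, the divisor $D$ is nef and hence semiample. For suitable $\lambda$, a general member of $|\lambda D|$ avoids $C_f$ and the three toric fixed points, and it does not contain $E$. Its equation is the desired $g$.
\end{proof}

We will apply the following result; note that the roles of the two intervals can be exchanged by reflecting the triangle.

\begin{theorem}
\label{gk}
See~\cite[Thm.~1.2]{GK}.
Let $\Sigma$ be the normal fan of a triangle whose sides have rational slopes $s_1 < s_2 < s_3$, and let $n$ be the number of integers in $[s_1,s_2]$. Suppose that $(n-1)[s_2,s_3]$ contains exactly $n$ integers and that
$$
ns_2 \ \notin \ \ZZ, \qquad\qquad \frac{1}{s_2-s_1} + \frac{1}{s_3-s_2} \ < \ 1 .
$$
Then the Cox ring of $X(\Sigma)$ is not finitely generated.
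\end{theorem}

\section{Singularities forcing finite generation}
\label{sec:good}

Recall that the type $\frac{1}{a}(1,k)$ is encoded by the continued fraction
$$
\frac{a}{k} \ = \ [b_1,\ldots,b_r] \ := \ b_1 - \frac{1}{[b_2,\ldots,b_r]}, \qquad b_i \ge 2,
$$
and that inverting $k$ modulo $a$ reverses the chain of the $b_i$. The chains $[a]$, $[2,\ldots,2]$ and $[n,n]$ belong to $k=1$, to $k=a-1$ and to $(a,k) = (n^2-1,n)$ respectively.

\begin{theorem}
\label{main}
Let $0<k<a$ be coprime integers.
\begin{enumerate}
\item If the chain of $a/k$ is $[a]$, $[2,\ldots,2]$ or $[n,n]$, then every $X_{a,k}(\theta)$ has a finitely generated Cox ring.
\item In all other cases, there are pairwise coprime $a,b,c$ with $c \equiv kb \bmod a$ such that $\mathcal{R}(X(a,b,c))$ is not finitely generated. If moreover $a \ne 5$, then the type $\frac{1}{a}(1,k)$ is bad.
\end{enumerate}
\end{theorem}

We prove the first part here; the second one occupies the rest of the paper. The curve needed for the chain $[n,n]$ belongs to the family of~\cite{GGK1}.

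\begin{proof}[Proof of Theorem~\ref{main}~(i)]
Let the group of $a$-th roots of unity act on $\CC[u,v]$ with weights $1,k$. Every semi-invariant $F \in \CC[u,v]$ is a monomial times a function on the torus of $X := X_{a,k}(\theta)$, and thus defines a divisor $C_F$. Let $d(F)$ be its degree for $\deg(u)=1$ and $\deg(v)=\theta$. If $F,G$ have no monomial factors, then
$$
C_F \cdot C_G \ = \ \frac{d(F)d(G)}{a\theta} - m(F)m(G).
$$
Removing monomial factors only lowers the degrees. So, by Proposition~\ref{crit}, it suffices to find coprime semi-invariants $F,G$ vanishing at $(1,1)$ with
\begin{equation}
\label{eq:pair}
d(F)d(G) \ \le \ a\theta\, m(F)m(G).
\end{equation}

Consider the chains $[a]$ and $[n,n]$. Then $k^2 \equiv 1 \bmod a$, and exchanging $u$ and $v$ if necessary, we may assume $\theta \ge 1$. Set $G := v-u^k$. For $\theta \ge k$, we can take $F := u^a-1$.

It remains to treat $a = n^2-1$, $k=n$ and $1 \le \theta \le n$. The invariant monomials of total degree at most $a$ fill a lattice triangle of normalized volume $a$ with sides of lattice lengths $1$, $1$ and $n-1$. By Pick's formula, there are $n(n+1)/2+1$ of them. Thus there is an invariant $F \ne 0$ of total degree at most $a$ with $m(F) \ge n$. We have $d(F) \le a\theta$ and $d(G)=n$, which gives~\eqref{eq:pair}. To see that $F$ and $G$ are coprime, write $F = G^eF'$ with $F'$ prime to $G$. Then $F'$ has total degree at most $n(n-e)-1$, and it has multiplicity at least $n-e$ at each of the $a$ points of the orbit of $(1,1)$. B\'ezout's Theorem yields
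$$
(n^2-1)(n-e) \ \le \ n\bigl(n(n-e)-1\bigr),
$$
and hence $e=0$.

Finally, let $k = a-1$, and let $D_1,D_2,D_3$ be the toric divisors in the order of Construction~\ref{constr}. Applying~\eqref{eq:div} to $uv$ and $uv-1$ gives $C_{uv-1}+E \sim D_1+D_2$. Therefore $-K_X \sim C_{uv-1}+D_3$ is big, and so is the anticanonical class of the minimal resolution of $X$. A smooth projective rational surface with big anticanonical class has a finitely generated Cox ring~\cite{TVV}. This property passes to normal $\QQ$-factorial projective images~\cite[Thm.~1.1]{Ok}, in particular to $X$.
\end{proof}

\section{Negative curves of multiplicity one}
\label{sec:one}

In this section, we reduce Theorem~\ref{main}~(ii) to four cases.

\begin{proposition}
\label{reduction}
Every type is bad, with the possible exception of those whose chain is, up to reversal, one of
$$
[a], \quad [2,\ldots,2], \quad [n,n], \qquad [2,3], \quad [2,3,2], \quad [3,2,2,2], \quad [2,4,2].
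$$
\end{proposition}

We first translate Theorem~\ref{gk} into conditions on the chain $[b_1,\ldots,b_r]$. Let $w_0,\ldots,w_{r+1}$ be the primitive generators of the minimal resolution of the given cone, so that $w_{i-1}+w_{i+1} = b_iw_i$ holds for $1 \le i \le r$. Then $w_0$ and $w_{r+1}$ are the inner normals of two sides of a triangle, and we are free to choose the third side. An empty continued fraction is read as $\infty$.

\begin{lemma}
\label{outer}
Fix $2 \le i \le r$ and set
$$
\alpha := \frac{1}{[b_{i-1},\ldots,b_1]}, \qquad \beta := \frac{1}{[b_{i+1},\ldots,b_r]}, \qquad \ell := b_i-\alpha-\beta .
$$
Then the type is bad in each of the following cases.
\begin{enumerate}
\item We have $\ell > 1+1/\alpha$.
\item We have $i<r$, $\alpha+\beta<1$ and $(b_i-1)\alpha \notin \ZZ$.
\item We have $i=r$, $b_i\alpha \notin \ZZ$, and the fractional part $\varphi$ of $(b_i-1)\alpha$ satisfies $\varphi(b_i-1-\alpha) > \alpha$.
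\end{enumerate}
In particular, (iii) applies if $i=r$, $b_i \ge 3$ and $b_i\alpha<1$.
\end{lemma}

\begin{proof}
Choose coordinates with $w_{i-1}=(0,1)$ and $w_i=(1,0)$. Then $w_0$ and $w_{r+1}$ are positive multiples of $(-\alpha,1)$ and $(b_i-\beta,-1)$. Thus any triangle with slopes
$$
s_1 \ < \ s_2 = \alpha \ < \ s_3 = b_i-\beta
$$
has a corner of the given type. Note that $0<\alpha<1$, $0 \le \beta<1$ and $s_3-s_2=\ell$.

In case~(i), take $s_1$ slightly bigger than $-1$. Then $[s_1,s_2]$ contains exactly one integer. The assumption means $1/(1+\alpha)+1/\ell<1$, and Theorem~\ref{gk} applies.

In the other cases, we use Theorem~\ref{gk} with the two intervals exchanged. The number $n$ of integers in $[s_2,s_3]$ is $b_i-1$ in~(ii) and $b_i$ in~(iii), and thus $ns_2 \notin \ZZ$. If $n=1$, then we are in case~(ii), we have $\ell>1$, and any sufficiently negative $s_1$ will do. For $n \ge 2$, let $\varphi$ be the fractional part of $(n-1)\alpha$, and choose $s_1$ such that the length of $(n-1)[s_1,s_2]$ is slightly less than $n+\varphi$. This interval contains exactly $n$ integers. So it suffices to have
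$$
\frac{n-1}{n+\varphi} + \frac{1}{\ell} \ < \ 1, \qquad \text{that is,} \qquad \ell(1+\varphi) \ > \ n+\varphi .
$$
In case~(ii), this follows from $\ell>n$. In case~(iii), it is the assumed inequality. For the supplement, note that $b_i\alpha<1$ implies $\varphi = (b_i-1)\alpha$.
\end{proof}

\begin{lemma}
\label{run}
Let $b_i = \ldots = b_{i+s-1} = 2$ be a maximal run of entries equal to two, where $1<i<r$, and set
$$
\xi := \frac{1}{[b_{i-1},\ldots,b_1]-1} \ \in \ (0,1), \qquad \zeta := \frac{1}{[b_{i+s},\ldots,b_r]-1} \ \in \ [0,1).
$$
If $1+1/\xi \ne s+\zeta$ holds, then the type is bad.
\end{lemma}

\begin{proof}
For the index $i$, the numbers of Lemma~\ref{outer} are
$$
\alpha \ = \ \frac{1}{1+1/\xi}, \qquad\qquad \beta \ = \ 1-\frac{1}{s+\zeta}.
$$
So, for $1+1/\xi > s+\zeta$, we can apply Lemma~\ref{outer}~(ii).

Suppose $1+1/\xi < s+\zeta$. Choose coordinates with $w_{i-1+j} = (-j,1)$ for $0 \le j \le s+1$. Then $w_0$ and $w_{r+1}$ are positive multiples of $(\xi,1)$ and $(-s-1-\zeta,1)$. Thus any triangle with slopes
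$$
s_1 = -\xi \ < \ s_2 \ < \ s_3 = s+1+\zeta
$$
has a corner of the given type. For $s_2$ slightly less than $1$, the interval $[s_1,s_2]$ contains exactly one integer. Our assumption means $1/(1+\xi)+1/(s+\zeta)<1$, and Theorem~\ref{gk} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduction}]
Consider a chain which is not in the list. We may reverse it whenever this is convenient.

First suppose that $b_j=2$ holds for some $1<j<r$. Since not all entries equal two, we may assume that the maximal run containing $b_j$ is as in Lemma~\ref{run}. We are done unless $1+1/\xi = s+\zeta$, which forces $s \ge 2$. If $\zeta>0$, then the lemma also applies to the reversed chain, and we are done unless $1+1/\zeta = s+\xi$ holds as well. The two equations give $\xi=\zeta$ and $\xi^2+(s-1)\xi-1=0$. This is impossible for a rational number $0<\xi<1$. If $\zeta=0$, then $[b_{i-1},\ldots,b_1]=s$ is an integer, and so the reversed chain is $[2,\ldots,2,s]$ with $s \ge 3$ entries equal to two. The case $s=3$ is in the list. For $s \ge 4$, Lemma~\ref{outer}~(iii) applies, with $\alpha = s/(s+1)$ and $\varphi = 2/(s+1)$.

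From now on, we assume $b_j \ge 3$ for $1<j<r$. Let $r=2$ and $b_1<b_2$. If $b_1=2$, then $b_2 \ge 4$, and Lemma~\ref{outer}~(i) applies with $i=2$. If $b_1 \ge 3$, then the supplement of that lemma applies to the reversed chain.

Next, let $r \ge 3$ and $b_1=2$. For $i=2$, we have $\alpha=1/2$. If $b_3=2$, then the chain is $[2,b_2,2]$ with $b_2 \ge 5$, and Lemma~\ref{outer}~(i) applies. If $b_3 \ge 3$, then $0<\beta<1/2$. In this case, we use Lemma~\ref{outer}~(i) for $b_2 \ge 4$, and Lemma~\ref{outer}~(ii) with the reversed chain for $b_2=3$.

Finally, let $r \ge 3$ and let all entries be at least three. If the smallest entry occurs at some $1<i<r$, then $\alpha$ and $\beta$ are less than $1/(b_i-1) \le 1/2$, and Lemma~\ref{outer}~(ii) applies. Otherwise, we may assume $b_r<b_{r-1}$. Then, for $i=r$, we have $b_r\alpha<1$, and the supplement applies.
\end{proof}

\section{Negative curves of multiplicity four}
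\label{sec:four}

We treat the chains $[3,2,2,2] = 9/4$ and $[2,4,2]=12/7$.

\begin{proposition}
\label{nine}
The type $\frac{1}{9}(1,4)$ is bad. More precisely, let $\Sigma$ have the rays through $(7,-4)$, $(-4,1)$ and $(-\delta,1)$, where $\delta>0$ is rational and sufficiently small. Then $\mathcal{R}(X(\Sigma))$ is not finitely generated.
\end{proposition}

\begin{proposition}
\label{twelve}
The type $\frac{1}{12}(1,7)$ is bad. More precisely, let $\Sigma$ have the rays through $(12,-7)$, $(0,1)$ and $(-t,1)$, where $3.45<t<3.5$ is rational. Then $\mathcal{R}(X(\Sigma))$ is not finitely generated.
\end{proposition}

The negative curves are members of the families listed in~\cite[Table~1]{GGK3}. Their equations are
\begin{align*}
f_9 &:= 1+(3-7y)x+(1-6y+6y^2+5y^3)x^2+(2y^3-3y^4-3y^5)x^3+y^7x^4,\\
f_{12} &:= 1+(1-3y-2y^2)x-(1-4y+8y^2-11y^3)x^2+(y^4-5y^5)x^3+y^7x^4 .
\end{align*}

\begin{lemma}
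\label{quartic}
Let $f$ be $f_9$ or $f_{12}$, and let $\Sigma$ be a complete fan.
\begin{enumerate}
\item The polynomial $f$ is irreducible with $m(f)=4$, and the normalization $\widetilde{C}$ of $C_f$ is a rational curve.
\item Exactly five points of $\widetilde{C}$ do not lie over the torus. We call them $Q_1$, $Q_2$, $P_0$, $P_1$, $P_\infty$; their vectors $(\ord x,\ord y)$ are
\begin{center}
\begin{tabular}{c|cccc}
 & $Q_1,Q_2$ & $P_0$ & $P_1$ & $P_\infty$ \\
\midrule
$f_9$ & $(0,1)$ & $(7,-4)$ & $(-3,1)$ & $(-4,1)$ \\
$f_{12}$ & $(0,1)$ & $(2,-1)$ & $(5,-3)$ & $(-7,2)$
\end{tabular}
\end{center}
There is a coordinate $\tau$ on $\widetilde{C}$, defined over $\QQ$, with $\tau(P_i)=i$.
\item If $g$ is a Laurent polynomial with $C_g \cap C_f = \emptyset$, then $g/(1-y)^{m(g)}$ has neither zeros nor poles on $\widetilde{C}$ outside these five points.
\end{enumerate}
\end{lemma}

\begin{proof}
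The coefficients of $1,x,\ldots,x^4$ in $(y\partial_y)^rf(x,1)$ are as follows.
\begin{center}
\begin{tabular}{c|ll}
$r$ & $f_9$ & $f_{12}$ \\
\midrule
$0$ & $(1,-4,6,-4,1)$ & $(1,-4,6,-4,1)$ \\
$1$ & $(0,-7,21,-21,7)$ & $(0,-7,21,-21,7)$ \\
$2$ & $(0,-7,63,-105,49)$ & $(0,-11,71,-109,49)$ \\
$3$ & $(0,-7,177,-513,343)$ & $(0,-19,237,-561,343)$
\end{tabular}
\end{center}
The polynomials in row $r$ are divisible by $(1-x)^{4-r}$, and $f(x,1)=(1-x)^4$. This gives $m(f)=4$. The Newton polygons of $f_9$ and $f_{12}$ have the vertices
$$
(0,0),\ (2,0),\ (3,3),\ (4,7) \qquad\text{and}\qquad (0,0),\ (2,0),\ (4,7),\ (1,2).
$$
In both cases, the three non-horizontal edge vectors are primitive, and no proper nonempty subsum of their second coordinates vanishes. As there is only one horizontal edge, the polygons are not nontrivial Minkowski sums of lattice polytopes. Thus $f$ is irreducible. Each polygon has six interior lattice points, and a point of multiplicity four lowers the genus by at least six. This proves~(i).

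The points of $\widetilde{C}$ outside the torus are read off from the edges. The three primitive edges give one point each, which is therefore defined over $\QQ$. The horizontal edge gives two points, because $f(x,0)$ has two simple roots. This proves~(ii).

Since $f(x,1)=(1-x)^{m(f)}$, the curves $C_f$ and $C_{1-y}$ do not meet over the torus. Hence~(iii) follows from~\eqref{eq:div}.
\end{proof}

For $g$ as in Proposition~\ref{crit}~(ii), the behaviour at the five points is as follows. Suppose that the vector $(\ord x,\ord y)$ lies in the interior of a maximal cone of $\Sigma$. Then the leading term of $g$ is that of the monomial at the corresponding vertex of $\lambda\Delta_f$. If instead the vector is a generator $w$ of $\Sigma$, then $g$ has order $w(g)$, because $C_g$ avoids $C_f$.

\begin{proof}[Proof of Proposition~\ref{nine}]
The first two rays span a cone of type $\frac{1}{9}(1,4)$. Let $f := f_9$. The triangle $\Delta_f$ is given by
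$$
7i-4j \ \ge \ 0, \qquad -4i+j \ \ge \ -9, \qquad -\delta i+j \ \ge \ -2\delta .
$$
Its first and third sides meet at $V := \nu(4,7)$, where $\nu := -2\delta/(7-4\delta)$. For $\delta \to 0$, we have $\nu \to 0$ and $\vol(\Delta_f) \to 63/4 < 16$.

Suppose that the Cox ring is finitely generated, and take $\lambda$ and $g$ as in Proposition~\ref{crit}~(ii). On $\widetilde{C}$, consider the function
$$
\psi \ := \ \frac{g}{(x^4y^7)^{\lambda\nu}\,(1-y)^{m(g)}} .
$$
The vector $(0,1)$ lies in the interior of the cone belonging to $V$. So $\psi(Q_1)$ and $\psi(Q_2)$ both equal the coefficient of $g$ at $\lambda V$, which is nonzero. By Lemma~\ref{quartic}, all zeros and poles of $\psi$ are among $P_0,P_1,P_\infty$. Moreover, we have
$$
\ord_{P_0}(\psi) \ = \ 4m(g) \ = \ \lambda\vol(\Delta_f), \qquad \ord_{P_\infty}(\psi) \ = \ -9\lambda(1-\nu).
$$

Any function $\eta$ on $\widetilde{C}$ with divisor supported on $P_0,P_1,P_\infty$ is a constant multiple of $\tau^p(\tau-1)^{-p-q}$, where $p$ and $q$ are its orders at $P_0$ and $P_\infty$. Hence there is a linear form $\Lambda \colon \RR^2 \to \RR$, not depending on $\delta$, with
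$$
\log|\eta(Q_1)/\eta(Q_2)| \ = \ \Lambda(p,q).
$$
The values $x(Q_1)$ and $x(Q_2)$ are the roots of $1+3x+x^2$ and have different absolute values. This gives $\Lambda(7,-4) \ne 0$. On the other hand, $\eta=\psi$ gives
$$
\Lambda\bigl(\vol(\Delta_f),\,-9(1-\nu)\bigr) \ = \ 0 .
$$
For $\delta \to 0$, the argument tends to $\frac{9}{4}(7,-4)$. Thus the last equation fails for all sufficiently small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{twelve}]
The first two rays span a cone of type $\frac{1}{12}(1,7)$. Let $f := f_{12}$. The triangle $\Delta_f$ is given by
$$
12i-7j \ \ge \ -2, \qquad j \ \ge \ 0, \qquad -ti+j \ \ge \ -2t .
$$
Its base has length $13/6$, and $t > 576/167$ gives
$$
\vol(\Delta_f) \ = \ \frac{(13/6)^2}{7/12-1/t} \ < \ 16 .
$$

Suppose that the Cox ring is finitely generated, and take $\lambda$ and $g$ as in Proposition~\ref{crit}~(ii). Let $(I,J)$ be the top vertex of $\lambda\Delta_f$. Then $\mu := m(g)$ equals $13J/24$. The functions $x$ and $\psi := g/(1-y)^\mu$ are units at $Q_1$ and $Q_2$. By Lemma~\ref{quartic}, each of them is therefore of the form $c\,\tau^p(\tau-1)^q$. In particular, with respect to the local parameters $\tau-1$ and $1/\tau$, each has the same leading coefficient at $P_1$ as at $P_\infty$. Let $x_1 \in \QQ^*$ be this coefficient for $x$, and let $y_1,y_\infty \in \QQ^*$ be the leading coefficients of $y$ at $P_1,P_\infty$.

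The vectors $(5,-3)$ and $(-7,2)$ both lie in the interior of the cone belonging to the top vertex. Moreover, $y$ has a pole at $P_1$ and a zero at $P_\infty$. Comparing the two leading coefficients of $\psi$ thus gives
$$
x_1^I\,y_1^J\,(-y_1)^{-\mu} \ = \ x_1^I\,y_\infty^J .
$$
For the $2$-adic valuation, this means $11\,v_2(y_1) = 24\,v_2(y_\infty)$. So $v_2(y_1)$ is divisible by three. But at $P_1$, the terms $-2xy^2$ and $x^4y^7$ of $f$ cancel in lowest order. This means $x_1^3y_1^5=2$, and hence $3v_2(x_1)+5v_2(y_1)=1$; a contradiction.
\end{proof}

\section{A negative curve of multiplicity two}
\label{sec:two}

We turn to the chain $[2,3,2]=8/5$ and then complete the proof of the main result.

\begin{proposition}
\label{eight}
The type $\frac{1}{8}(1,5)$ is bad. More precisely, let $\Sigma$ have the rays through $(8,-5)$, $(0,1)$ and $(-t,1)$, where $3.7<t<3.72$ is rational. Then $\mathcal{R}(X(\Sigma))$ is not finitely generated.
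\end{proposition}

The negative curve is given by $f := 1+x-3xy+x^2y^3$. We have $m(f)=2$. The Newton polygon has the vertices $(0,0)$, $(1,0)$, $(2,3)$ and primitive edges, and so $f$ is irreducible. With respect to $\Sigma$, we obtain
$$
\vol(\Delta_f) \ = \ \frac{8(2t-3)^2}{t(5t-8)} \ < \ 4,
$$
because $3t^2-16t+18<0$ holds on the given interval.

We will work on $X' := X(\Sigma')$, where $\Sigma'$ is the refinement of $\Sigma$ whose rays, in cyclic order, pass through
$$
(0,1), \quad (-3,1), \quad (-t,1), \quad (-4,1), \quad (8,-5).
$$
Denote the corresponding toric divisors by $D_0$, $F$, $L$, $G$, $D_1$, and set $C := C_f \subseteq X'$. The only toric fixed point on $C$ is $p := G \cap D_1$, and $C$ meets $G$ nowhere else. The polygon of $f$ with respect to $\Sigma'$ has the vertices $(0,0)$, $(1,0)$, $(2,3)$ and $\frac{5}{12}(5,8)$. This and the fan give
\begin{equation}
\label{eq:numbers}
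\begin{gathered}
C \cdot F = 1, \qquad C \cdot G = \frac{1}{12}, \qquad C \cdot D_1 = \frac{5}{12}, \qquad C^2 = -\frac{7}{12}, \\
D_0 \cdot F = \frac{1}{3}, \qquad\qquad -F^2 \ = \ \frac{1}{3}+\frac{1}{t-3} \ < \ \frac{37}{21}.
\end{gathered}
\end{equation}

\begin{lemma}
\label{nofunction}
Let $\psi$ be a rational function on $X'$ which is regular near $C \cup F$ and vanishes on $C \cup F$. Then the restriction $\psi|_G$ does not have a simple zero at $p$.
\end{lemma}

\begin{proof}
Suppose that it has. Write $\div(\psi) = rF+nC+R$, where $r,n \ge 1$ and $R$ contains none of $C$, $F$, $G$ and is effective near $C \cup F$. The local intersection number with $G$ at $p$ gives $n/12 \le 1$. Intersecting with $C$ gives $r - 7n/12 \le 0$. Thus we have
$$
1 \ \le \ r \ \le \ 7, \qquad\qquad n \ \ge \ \lceil 12r/7 \rceil .
$$

Write $r = j-3i$ with $i \in \ZZ$ and $j \in \{0,1,2\}$. Near the fixed point $q := D_0 \cap F$, the divisor of $\psi/(x^iy^j)$ is $R-jD_0$. So the local intersection number of $R$ and $F$ at $q$ is congruent to $j/3$ modulo $\ZZ$, and hence it is at least $j/3$. Intersecting $\div(\psi)$ with $F$ now yields $-F^2 \ge (n+j/3)/r$. The resulting lower bounds are
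\begin{center}
\begin{tabular}{c|ccccccc}
$r$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ \\
\midrule
$n \ge$ & $2$ & $4$ & $6$ & $7$ & $9$ & $11$ & $12$ \\[3pt]
$-F^2 \ge$ & $7/3$ & $7/3$ & $2$ & $11/6$ & $29/15$ & $11/6$ & $37/21$
\end{tabular}
\end{center}
Each of them contradicts~\eqref{eq:numbers}.
\end{proof}

We call a Laurent polynomial $h$ {\em adapted\/} if it has the following two properties.
\begin{itemize}
\item The origin is an exponent of $h$ and minimizes $(0,1)$, $(-3,1)$ and $(-t,1)$. It is the only exponent minimizing $(-3,1)$.
\item There is an exponent $P(h)$ of $h$ minimizing both $(-4,1)$ and $(8,-5)$.
\end{itemize}
For adapted $h$, the divisor $C_h$ avoids $F$, and so it does not contain $C$. Intersecting~\eqref{eq:div} with $C$ and using~\eqref{eq:numbers}, we obtain
\begin{equation}
\label{eq:adapted}
0 \ \le \ C \cdot C_h \ = \ \bangle{(-3,2),P(h)} - 2m(h).
\end{equation}
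The first curve in the next lemma, together with its defining identity, is taken from~\cite{GGK2}. The second one is the negative curve of $X(8,15,43)$ discovered in~\cite{KM}.

\begin{lemma}
\label{twocurves}
There are adapted $h_1,h_2$ with $P(h_1)=(2,8)$ and $P(h_2)=(4,15)$ such that $C_{h_1}$ and $C_{h_2}$ avoid $C$. With $z := x^{-1}y^{-4}$, their initial forms with respect to $(-4,1)$ are
$$
-x^2y^8(1+z+z^2) \qquad\text{and}\qquad -x^4y^{15}.
$$
\end{lemma}

\begin{proof}
Consider the polynomials
\begin{align*}
A \ := \ {}& 1+(1-4y)x+(1-4y+6y^2)x^2-y^4x^3, \\
B \ := \ {}& 1+(3-8y)x+(2-12y+16y^2+4y^3)x^2 \\
& -(1-4y+6y^2-12y^3+19y^4)x^3-(y^4-6y^6)x^4-y^8x^5 .
\end{align*}
Multiplying out gives $AB = f^4-x^5(1-y)^8$. From $A(x,1)=(1-x)^3$ we get $m(A) \le 3$, and thus $m(B) \ge 5$. The Newton polygon of $B$ has the vertices $(0,0)$, $(3,0)$ and $(5,8)$. Since $t<4$, the polynomial $h_1 := B/x^3$ is adapted, and it has the stated initial form.

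Next, $B(x,1)=(1-x)^5$ and $f(x,1)=(1-x)^2$ show that
$$
B' \ := \ \frac{B^2-f^5}{1-y}
$$
is a polynomial with $m(B') \ge 9$. The exponents $(i,j)$ of the numerator satisfy $j \ge 0$, $8i-5j \ge 0$ and $15i-4j \le 90$. Consequently, those of $B'$ lie in the triangle
$$
j \ \ge \ 0, \qquad 8i-5j \ \ge \ 5, \qquad 15i-4j \ \le \ 90 ,
$$
which has the vertices $(5/8,0)$, $(6,0)$ and $(10,15)$. The terms $x^6$ and $-x^{10}y^{15}$ occur in $B'$. Since $t<15/4<4$, the polynomial $h_2 := B'/x^6$ is adapted, and it has the stated initial form.

Finally, $\bangle{(-3,2),P(h_i)}$ equals $10$ for $i=1$ and $18$ for $i=2$. So~\eqref{eq:adapted} forces $C \cdot C_{h_i}=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{eight}]
Suppose that the Cox ring is finitely generated, and take $g$ as in Proposition~\ref{crit}~(ii). Dividing $g$ by the monomial at its lower right vertex gives an adapted polynomial $h_0$. The divisor $C_{h_0}$ avoids $C$, the vector $P(h_0)$ is a positive multiple of $(1,t)$, and the initial form of $h_0$ with respect to $(-4,1)$ is a single term.

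Choose integers $e_0,e_1,e_2$, not all zero, with
$$
e_0P(h_0)+e_1P(h_1)+e_2P(h_2) \ = \ 0 .
$$
Because of $t \ne 15/4$, we have $e_1 \ne 0$. By~\eqref{eq:adapted}, the multiplicities $m(h_i)$ satisfy the same relation as the $P(h_i)$. Thus $\eta := h_0^{e_0}h_1^{e_1}h_2^{e_2}$ has order zero along $E$ and along all five toric divisors. We conclude
$$
\div(\eta) \ = \ e_0C_{h_0}+e_1C_{h_1}+e_2C_{h_2}.
$$
This divisor avoids the connected complete curve $C \cup F$. Hence $\eta$ is regular near $C \cup F$ and takes a constant value $\gamma \ne 0$ on it.

The function $z$ is a coordinate on $G$ vanishing at $p \in C$. By Lemma~\ref{twocurves}, we have $\eta|_G = \gamma(1+z+z^2)^{e_1}$. So the restriction of $\eta-\gamma$ to $G$ has a simple zero at $p$. This contradicts Lemma~\ref{nofunction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(ii)]
By Propositions~\ref{reduction}, \ref{nine}, \ref{twelve} and~\ref{eight}, every type not covered by~(i) is bad, unless its chain is $[2,3]$ or $[3,2]$. For a bad type, Construction~\ref{constr} provides the desired triples. The two remaining chains belong to $a=5$ and $k=3,2$. By~\cite[Thm.~1.1]{Ku}, the symbolic Rees algebra of the monomial curve with weights $5,103,169$ is not finitely generated in characteristic zero. Thus the same holds for $\mathcal{R}(X(5,103,169))$. Modulo $5$, we have $169 \equiv 3 \cdot 103$ and $103 \equiv 2 \cdot 169$, which settles both cases.
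\end{proof}

\begin{example}
If $b$ is prime to $a$ and $q$, and $kb>aq$, then the rays through $(a,-k)$, $(0,1)$ and $(-b,q)$ define $\PP(a,b,kb-aq)$. Taking $t=63/17$ in Proposition~\ref{eight} and $t=59/17$ in Proposition~\ref{twelve}, we see that the Cox rings of $X(8,63,179)$ and $X(12,59,209)$ are not finitely generated. In contrast, $X(8,b,c)$ has a finitely generated Cox ring whenever $c \not\equiv 5b \bmod 8$.
\end{example}

\end{document}
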